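\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\codim}{codim}
\newcommand{\Gr}{\mathrm{Gr}^{\mathrm{ad}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Bb}{\overline{B}}
\newcommand{\p}{\partial}

\begin{document}
\title[Mad subalgebras and their normalizations]
{Mad subalgebras and their normalizations:\\
a short proof of the Berest--Wilson theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

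\begin{abstract}
Berest and Wilson proved that every maximal abelian ad-nilpotent (mad)
subalgebra of the ring of differential operators on a framed curve is
the coordinate ring of a framed curve, and that the whole ring consists
of the differential operators on a sheaf over this new curve. We give a
short algebraic proof, based on the fact that ideals of the Weyl algebra
are stably free. It needs neither the Burchnall--Chaundy theory nor the
invariance theorem of Letzter and Makar-Limanov.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

Let $A=\C[z,\p_z]$ be the first Weyl algebra. An element $b$ of an
algebra is \emph{ad-nilpotent} if the derivation $\ad b$ is locally
nilpotent, and a \emph{mad subalgebra} is a maximal abelian subalgebra
made up of such elements. Dixmier \cite{D} showed that the mad
subalgebras of $A$ are polynomial rings in one variable. Berest and
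Wilson considered, in place of $A$, the ring $\D(X)$ of differential
operators on a \emph{framed curve}, that is, a complex affine curve $X$
admitting a bijective morphism $\A^1\to X$. Their principal result
(\cite{BW}, Theorems 1.3 and 1.4), which settled questions of Perkins
\cite{Pe}, is the following.

\begin{theorem}[\cite{BW}]\label{T1}
Let $X$ be a framed curve and $B$ a mad subalgebra of $\D(X)$. Then
$Y:=\Spec B$ is a framed curve. Moreover, for some torsion-free coherent
sheaf $\cL$ of rank $1$ on $Y$, there is an isomorphism
$\D_{\cL}(Y)\to\D(X)$ carrying $\cO(Y)$ onto $B$.
\end{theorem}

Here $\D_{\cL}(Y)$ is the ring of differential operators on the module of
sections of $\cL$.

The only earlier proofs known to us are the two in \cite{BW}. Both start
from the work of Letzter and Makar-Limanov \cite{LM}: the normalization
of $Y$ is a line, the symbols of $\D(X)$ with respect to $B$ form a
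subalgebra of $\C[x,\xi]$, and the codimension of this subalgebra is
independent of $B$, hence finite. Finiteness yields a second, ``dual''
mad subalgebra. The Burchnall--Chaundy theory attaches a Baker function
to it, and $\cL$ is built from that function. Berest and Wilson leave
open whether the Burchnall--Chaundy theory can be avoided.

Our proof uses none of these steps. We first make $B$ integrally closed
by a Morita equivalence, and then recognize the resulting algebra. Write
$\D=\D(X)$, let $Q$ be its quotient (skew) field, and let $\Bb\subset Q$
be the normalization of $B$. Put
\begin{equation}\label{PE}
P:=\Bb\,\D\,,\qquad E:=\{a\in Q: aP\subseteq P\}\,.
\end{equation}

\begin{theorem}\label{T2}
There are $x,y\in Q$ with $[y,x]=1$ such that $\Bb=\C[x]$ and
$E=\C[x,y]$.
\end{theorem}

Given this, the sheaf $\cL$ is obtained by transporting the $E$-module
$\C[x]$ back to $\D$.

The proof of Theorem~\ref{T2} is modelled on a commutative one. By a
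theorem of Miyanishi \cite{Mi}, a factorial affine surface with only
constant units and a nonzero locally nilpotent derivation is a plane;
this can be proved by cancelling prime factors from the image of a local
slice (see \cite{F} for the technique). For us the equality $K_0(E)=\Z$
takes the place of factoriality, and the elements $f\in\Bb$ for which
$E/fE$ is simple take the place of primes.

In \cite{BW}, Theorem~\ref{T1} is derived from a statement about algebras
that are not assumed to be Morita equivalent to $A$ (Theorem 7.1 there).
We do not need that statement, but our method proves it too, again
without the Burchnall--Chaundy theory. To formulate it, let $\C(x)[y]$,
where $[y,x]=1$, act on $\C(x)$ with $y$ as $d/dx$, and for a subspace
$V\subseteq\C(x)$ set
$$
\D(V):=\{a\in\C(x)[y]: a.V\subseteq V\}\,.
$$
A subspace $V\subseteq\C[x]$ is \emph{primary decomposable} if it is a
finite intersection of subspaces $V_\lambda\subseteq\C[x]$, indexed by
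distinct $\lambda\in\C$, where $V_\lambda$ contains a power of the ideal
$(x-\lambda)$. The spaces
$W=\prod_\lambda(x-\lambda)^{-\codim V_\lambda}\,V$ make up Wilson's
adelic Grassmannian $\Gr$ (see \cite{Wi}).

\begin{theorem}[\cite{BW}]\label{T3}
Let $\D$ be any subalgebra of $\C(x)[\p_x]$ whose algebra of symbols
$\gr\D$ is a subspace of finite codimension in $\C[x,\xi]$. Then
$\D=\D(W)$ for some $W\in\Gr$ and some $y=\p_x+r(x)$, where $r\in\C(x)$
vanishes at infinity.
\end{theorem}

Section~\ref{prelim} lists the textbook facts that we use and proves
three known lemmas. The heart of the paper is Proposition~\ref{key}.
Theorems~\ref{T1} and \ref{T2} are deduced from it in
Section~\ref{proofs}. Section~\ref{cofinite} is needed only for
Theorem~\ref{T3}.

\section{Mad subalgebras and differential operators}\label{prelim}

In this section we place $\D$ and $E$ inside a ring of differential
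operators with coefficients in the field of fractions of $B$.

For a framed curve $X$, the ring $\cO(X)$ has normalization $\C[z]$, and
$\D=\D(X)$ is the subalgebra of $\C(z)[\p_z]$ preserving $\cO(X)$. It is
Morita equivalent to $A$ (Smith and Stafford \cite{SS}). We need nothing
else about $\D$. From ring theory we use Tsen's theorem and the following
facts (see \cite{MR}).

\begin{enumerate}
\item[(a)] The algebra $A$ is simple, hereditary and Noetherian, and
$K_0(A)\simeq\Z$. These properties are Morita invariant.
\item[(b)] A finitely generated torsion module over a hereditary
Noetherian domain has finite length.
\item[(c)] Let $S$ be a simple hereditary Noetherian domain with quotient
field $Q$, and let $P\ne0$ be a finitely generated right $S$-submodule
of $Q$. Put $P^*=\{a\in Q:aP\subseteq S\}$ and
$S'=\{a\in Q:aP\subseteq P\}$. Then $P^*P=S$ (by simplicity) and
$PP^*=S'$ (by the dual basis lemma). Consequently $S'$ is Morita
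equivalent to $S$, the left $S'$-module $P$ is finitely generated, and
$S=\{a\in Q:Pa\subseteq P\}$. The same holds with left and right
interchanged.
\item[(d)] (Schur's lemma.) If a simple module over a $\C$-algebra has
countable dimension, then its endomorphisms are scalars.
\end{enumerate}

\begin{lemma}\label{slice}
Let $x$ be an ad-nilpotent element of a $\C$-algebra $S$, with
centralizer $Z$, and suppose that $[y,x]=1$ for some $y\in S$. Then
$S=\bigoplus_{i\ge0}Zy^i$ and $[y,Z]\subseteq Z$.
\end{lemma}

\begin{proof}
The derivation $\delta=[\,\cdot\,,x]$ sends $uy^i$ to $iuy^{i-1}$ for
$u\in Z$, so the sum is direct. If $\delta^{n+1}(a)=0$, then $\delta^n$
kills $a-\delta^n(a)y^n/n!$, so by induction the sum is all of $S$.
Lastly, $\delta([y,u])=[1,u]=0$ for $u\in Z$.
\end{proof}

Until the end of Section~\ref{proofs}, $B$ is a fixed mad subalgebra of
$\D$ and $K\subset Q$ is its field of fractions. By a \emph{degree
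function} on $K$ we mean the negative of a valuation $K^\times\to\Z$ that
is trivial on $\C^\times$. The next lemma is essentially due to Schur
\cite{S} and Amitsur \cite{Am}.

\begin{lemma}\label{schur}
There is a $b\in B\setminus\C$ such that $B$ is the centralizer of $b$ in
$\D$ and is finite over $\C[b]$. In particular, $\Bb$ is a Dedekind
domain finite over $B$, and $c\Bb\subseteq B$ for some nonzero $c\in B$.
Furthermore, $K$ has a degree function that is positive on
$\Bb\setminus\C$.
\end{lemma}

\begin{proof}
If $B\subset\C(z)$, then $B=\cO(X)$, and we may take any nonconstant $b$
and the degree in $z$. Otherwise choose $b\in B$ with leading term
$\beta\p_z^n$, $n>0$, and let $Z$ be its centralizer in $\D$. If $a\in Z$
has leading term $\alpha\p_z^m$, then the coefficient of $\p_z^{m+n-1}$
in $[b,a]$ gives $n\beta\alpha'=m\beta'\alpha$. So $m$ determines
$\alpha$ up to a constant factor. It follows that the elements of $Z$ of
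order at most $m$ form a finite-dimensional space. It also follows that
$Z$ is a finite $\C[b]$-module: as generators, take an element of least
order from each class of orders modulo $n$ that occurs. Thus
$Z\otimes_{\C[b]}\C(b)$ is a division algebra of finite dimension over
$\C(b)$. By Tsen's theorem it is commutative, so $Z=B$ by maximality.

The order in $\p_z$ extends from $B$ to a degree function on $K$. If
$f\in\Bb$ and $\deg f\le0$, then $c\,\C[f]$ consists of elements of $B$
of bounded order. Hence $\C[f]$ is finite-dimensional, and $f\in\C$.
\end{proof}

The following embedding is also well known (compare \cite{M}, \cite{LM}).

\begin{lemma}\label{R}
The set $R:=\{s^{-1}a: 0\ne s\in B,\ a\in\D\}$ is a ring of differential
operators $K[\p]$, where $\p$ acts on $K$ as a nonzero derivation.
\end{lemma}

\begin{proof}
If $s$ is an ad-nilpotent element of an algebra $S$ and $a\in S$, then by
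the binomial theorem
\begin{equation}\label{ore}
s^Na\in Ss\quad\text{and}\quad as^N\in sS\qquad\text{for } N\gg0\,.
\end{equation}
Taking $S=\D$, we see that $R$ is a ring. The element $b$ of
Lemma~\ref{schur} is ad-nilpotent in $R$, with centralizer $K$. As
$\D\ne B$, there is an $a\in\D$ with $0\ne[a,b]\in B$. Then
$\p:=[a,b]^{-1}a$ satisfies $[\p,b]=1$, and Lemma~\ref{slice} applies.
\end{proof}

Now let $P$ and $E$ be as in \eqref{PE}. Since $\Bb$ is finite over $B$,
the right $\D$-module $P$ is finitely generated. By (c), $E$ is Morita
equivalent to $\D$, and hence to $A$. From
$\D\subseteq P\subseteq c^{-1}\D$ we get
$$
\Bb+\D c\ \subseteq\ E\ \subseteq\ P\ \subseteq\ c^{-1}\D\ \subseteq\ R\,.
$$
Thus $E$ is a noncommutative algebra of countable dimension with quotient
field $Q$, and every element of $\Bb$ is ad-nilpotent in $E$. The ring
$E\cap K$ lies in the finite $B$-module $c^{-1}B$, so it is integral over
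$B$. Therefore
\begin{equation}\label{EK}
E\cap K=\Bb\,.
\end{equation}

\section{Prime factors}\label{primes}

This section shows that $\Bb$ has enough elements that behave like primes
in $E$. The argument is a piece of the localization sequence of
$K$-theory (see \cite{Ba}) for the inclusion $E\subset R$; we work it out
by hand.

\begin{proposition}\label{key}
Every nonzero non-unit $s$ of $\Bb$ has a factor $f$ in $\Bb$ such that
$E/fE$ is a simple right $E$-module.
\end{proposition}

\begin{proof}
Let $G$ be the free abelian group on the isomorphism classes of simple
right $E$-modules, ordered coefficientwise. A module $M$ of finite length
has a class $[M]\ge0$ in $G$, the sum of its composition factors. Call a
finitely generated right $E$-submodule of $Q^n$ a \emph{lattice} if it
spans $Q^n$. For lattices $L_1,L_2$, fact (b) allows us to set
$$
[L_1:L_2]:=[L/L_2]-[L/L_1]\in G\,,
$$
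where $L$ is any lattice containing both. This index is independent of
$L$, is invariant under $\GL_n(Q)$, and satisfies
$[L_1:L_3]=[L_1:L_2]+[L_2:L_3]$. Hence
$$
\chi:\GL_n(Q)\to G\,,\qquad \chi(T):=[E^n:TE^n]
$$
is a homomorphism. It has the following two properties.

\smallskip
(i) \emph{If $T\in\GL_n(R)$, then $\chi(T)=\chi(f)$ for some
$f\in K^\times$.}

Euclid's algorithm in $R=K[\p]$ expresses $T$ as a product of elementary
matrices and a diagonal matrix whose diagonal entries $f_i$ are units of
$R$, that is, elements of $K^\times$. An elementary matrix
$1+ae_{ij}=(1+\frac am e_{ij})^m$ is an $m$th power for every $m\ge1$, so
its image in the free abelian group $G$ is zero. Thus
$\chi(T)=\sum\chi(f_i)=\chi(f_1\cdots f_n)$.

\smallskip
(ii) \emph{If $g\in K^\times$ and $\chi(g)\ge0$, then $g\in\Bb$.}

Each local ring of $\Bb$ contains $g$ or $g^{-1}$, so the ideals
$\Bb\cap g^{-1}\Bb$ and $\Bb\cap g\Bb$ are comaximal. Choose $u\in\Bb$
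with $gu\in\Bb$ and $1-u\in g\Bb$, and put $L=E+gE$. For $a\in E$ and
$N\gg0$, \eqref{ore} gives
$$
ga\,u^N\in guE\subseteq E\,,\qquad a\,(1-u)^N\in(1-u)E\subseteq gE\,.
$$
So $u$ acts locally nilpotently on $L/E$, and $1-u$ does so on $L/gE$.
These two modules therefore have no composition factor in common. Since
$\chi(g)=[L/gE]-[L/E]\ge0$, we must have $L=E$. Hence $g\in E\cap K=\Bb$.

\smallskip
Now $sE\ne E$ by \eqref{EK}, so $s$ lies in a maximal right ideal $I$ of
$E$. By (a), $I$ is projective and $K_0(E)\simeq\Z$. The rank map
$K_0(E)\to\Z$, being surjective, is then injective, so $I$ and $E$ have
the same class in $K_0(E)$. This means that $I\oplus E^{n-1}\simeq E^n$
for some $n$. In other words, there is an $n\times n$ matrix $T$ over $E$
with
$$
TE^n=I\oplus E^{n-1}\subset E^n\,.
$$
This submodule contains $sE^n$, so $TT'=s\cdot1$ for some matrix $T'$
over $E$. As $s$ is a unit of $R$, it follows that $T\in\GL_n(R)$. By
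(i) there is an $f\in K^\times$ with $\chi(f)=\chi(T)=[E/I]$. Both
$\chi(f)$ and $\chi(s/f)=[E/sE]-[E/I]$ are $\ge0$, so $f$ and $s/f$ lie
in $\Bb$ by (ii). Finally, $[E/fE]=\chi(f)=[E/I]$, so $E/fE$ is simple.
\end{proof}

\section{Proof of Theorems~\ref{T1} and \ref{T2}}\label{proofs}

We begin with a criterion for recognizing the Weyl algebra.

\begin{lemma}\label{weyl}
Let $E$ be a noncommutative subalgebra of $\C(x)[\p_x]$ with
$E\cap\C(x)=\C[x]$. Suppose that every nonconstant polynomial has a
nonconstant factor $f$ such that
\begin{equation}\label{star}
h\in E,\ \ [h,x]\in f\,\C[x]\quad\Longrightarrow\quad h\in\C+fE\,.
\end{equation}
Then $E=\C[x,y]$ for some $y\in\p_x+\C(x)$.
\end{lemma}

\begin{proof}
Applying $\ad x$ repeatedly to an element of positive order, we find an
$h\in E$ such that $s:=[h,x]$ is a nonzero polynomial. Choose $h$ so that
$s$ has least degree. If $s$ is not constant, take a factor $f$ of $s$
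satisfying \eqref{star} and write $h=\mu+fh_1$ with $\mu\in\C$ and
$h_1\in E$. Then $[h_1,x]=s/f$, contrary to the choice of $h$. So $s$ is
constant, and $y:=h/s$ satisfies $[y,x]=1$. Thus $y-\p_x\in\C(x)$, and
$E=\C[x,y]$ by Lemma~\ref{slice}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Suppose that $f\in\Bb$ and that $E/fE$ is simple. If $h\in E$ and
$hf\in fE$, then left multiplication by $h$ is an endomorphism of $E/fE$.
By (d), therefore,
\begin{equation}\label{scalar}
h\in E,\ \ [h,f]\in fE\quad\Longrightarrow\quad h\in\C+fE\,.
\end{equation}

Since $\Bb$ is not a field, Proposition~\ref{key} provides an
$x\in\Bb\setminus\C$ with $E/xE$ simple. By \eqref{scalar} and
\eqref{EK}, every $a\in\Bb$ can be written as $\mu+xa_1$ with $\mu\in\C$
and $a_1\in\Bb$. If $a\notin\C$, then $0\le\deg a_1<\deg a$ for the
degree function of Lemma~\ref{schur}. Induction on the degree gives
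$\Bb=\C[x]$.

Hence $R=\C(x)[\p_x]$, where $\p_x:=[\p,x]^{-1}\p$. If
$[h,x]\in f\,\C[x]$, then $[h,f]=f'(x)[h,x]\in fE$, so \eqref{scalar}
implies \eqref{star}. By Proposition~\ref{key}, the hypotheses of
Lemma~\ref{weyl} are thus satisfied.
\end{proof}

It remains to pass from $E$ back to $\D$. The space $V$ below is the one
that Cannings and Holland \cite{CH} attach to a right ideal; we verify
its properties directly.

\begin{proposition}\label{back}
Let $E=\C[x,y]$, where $[y,x]=1$, and let $Q$ be its quotient field. Let
$P\subset\C(x)[y]$ be a finitely generated left $E$-module containing
$1$, and put
$$
\D':=\{a\in Q:Pa\subseteq P\}\,,\qquad B':=\D'\cap\C(x)\,.
$$
Then $\D'=\D(V)$ for a primary decomposable $V\subseteq\C[x]$. Moreover,
$B'$ is a subalgebra of finite codimension in $\C[x]$, and the map
$\A^1\to\Spec B'$ is bijective.
\end{proposition}

\begin{proof}
Let $P^*=\{a\in Q:Pa\subseteq E\}$. By (c), $PP^*=E$ and $P^*P=\D'$.
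Since $1\in P$, we have $P^*\subseteq E\subseteq P$ and $\D'\subseteq P$.
Define
$$
V:=P^*.\C[x]\subseteq\C[x]\,.
$$
Then $P.V=\C[x]$, so $\D'.V=V$. Conversely, let $a\in\D(V)$. The
operators in $PaP^*$ preserve $\C[x]$, so they lie in $E$. Therefore
$a\in P^*(PaP^*)P\subseteq P^*P=\D'$. This proves that $\D'=\D(V)$.

Let $p_1,\dots,p_m$ generate $P$ over $E$. Let $N$ bound their orders,
and let $q\in\C[x]$ be any common denominator of their coefficients. If
$g\in\C[x]$ and $q^N$ divides $g'$, then $[p_i,g]\in E$ by Leibniz's
rule, so $p_ig=gp_i+[p_i,g]\in P$. Thus
\begin{equation}\label{flat}
g\in\C[x],\ \ q^N\mid g'\quad\Longrightarrow\quad g\in B'\,.
\end{equation}
For $g=q^{N+1}$ the same formula gives $p_ig\in E$. Hence
$q^{N+1}\in P^*$, and $q^{N+1}\C[x]\subseteq V\subseteq\C[x]$. If
$g\in B'$, then $g^kq^{N+1}\in V$ for all $k$, so $g$ is a polynomial.
Together with \eqref{flat}, this gives
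$$
q^{N+1}\C[x]\subseteq B'\subseteq\C[x]\,.
$$
So $\C[x]$ is finite over $B'$, and $\A^1\to\Spec B'$ is a surjective
morphism of curves.

For each root $\lambda$ of $q$, let $e_\lambda\in\C[x]$ represent the
idempotent of $\C[x]/(q^{N+1})$ supported at $\lambda$. Then $q^N$
divides $e_\lambda'$, so $e_\lambda\in B'$. Thus $V/(q^{N+1})$ is stable
under these idempotents, which shows that $V$ is primary decomposable.
Also, $e_\lambda$ separates $\lambda$ from the other roots of $q$. Since
$q$ may be chosen to vanish at any two given points, $\A^1\to\Spec B'$ is
injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By Theorem~\ref{T2} and (c), Proposition~\ref{back} applies to the $E$
and $P$ of \eqref{PE}, with $\D'=\D$ and $B'=\D\cap K=B$. So $Y$ is a
framed curve, and $\D=\D(V)$. The space $V$ is a finitely generated
torsion-free $B$-module of rank $1$; let $\cL$ be the corresponding
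sheaf. Differential operators on $V$ extend uniquely to
$K\otimes_BV=\C(x)$, so $\D_{\cL}(Y)=\D(V)$. This identification takes
$\cO(Y)$ to $B$.
\end{proof}

\begin{remark}
The use of $K_0$ cannot be omitted. The subalgebra
$\C[z^2,z\p_z,\p_z^2]$ of $A$ is a simple hereditary Noetherian domain
with the integrally closed mad subalgebra $\C[z^2]$, but it contains no
$y$ with $[y,z^2]=1$.
\end{remark}

\section{Proof of Theorem~\ref{T3}}\label{cofinite}

Now let $\D\subset R=\C(x)[\p_x]$ be as in Theorem~\ref{T3}. We follow
the same plan, but since $\D$ is not yet known to be Morita equivalent to
$A$, we check \eqref{star} by counting dimensions.

For a subspace $M\subseteq R$, let $\sigma_k(M)\subseteq\C(x)$ be the
space of coefficients of $\p_x^k$ in the elements of $M$ of order
$\le k$. By hypothesis, each $\sigma_k(\D)$ has finite codimension in
$\C[x]$, and $\sigma_k(\D)=\C[x]$ for all $k\ge N$, say. In particular,
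the algebra $\sigma_0(\D)$ contains a nonzero ideal $c\,\C[x]$, and $\D$
contains monic operators of all orders $\ge N$. So for every right
$\D$-submodule $M$ of $R$ we have
\begin{equation}\label{mono}
\sigma_k(M)\subseteq\sigma_l(M)\qquad\text{if } l\ge k+N\,.
\end{equation}

\begin{lemma}\label{sat}
There are a $\C[x]$-$\D$-bimodule $P\subset R$ containing $1$ and a
fractional ideal $J$ of $\C[x]$ such that
\begin{enumerate}
\item[(i)] $0\ne\sigma_k(P)\subseteq J$ for all $k\ge0$, with equality
for $k\gg0$;
\item[(ii)] $R/P$ has no nonzero finite-dimensional $\D$-submodule;
\item[(iii)] $c_1P\subseteq\D$ for some nonzero $c_1\in\C[x]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_0=\C[x]\,\D\subseteq c^{-1}\D$. The $\sigma_k(P_0)$ are nonzero
submodules of $c^{-1}\C[x]$. Their sum $J$ is finitely generated, so
$\sigma_k(P_0)=J$ for $k\gg0$ by \eqref{mono}. Consider the right
$\D$-modules $M$ with $P_0\subseteq M\subset R$ and $\dim M/P_0<\infty$.
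Each has $\sigma_k(M)=J$ for $k\gg0$, hence $\sigma_k(M)\subseteq J$ for
all $k$. Therefore
$$
\dim M/P_0\ \le\ \sum_k\dim J/\sigma_k(P_0)\ <\ \infty\,.
$$
As the family of such modules is closed under sums, it has a largest
member $P$, and this satisfies (i) and (ii). The module $P+xP$ also
belongs to the family, so $xP\subseteq P$. Lastly, some nonzero
polynomial kills $P/P_0$, which gives (iii).
\end{proof}

Set $E=\{a\in R:aP\subseteq P\}$ and $\D'=\{a\in R:Pa\subseteq P\}$. The
leading coefficient of an element of $E$ or of $\D'$ multiplies $J$ into
itself, so it is a polynomial. Hence $E\cap\C(x)=\C[x]$, and $\D$ has
finite codimension in $\D'$. By (iii), $E$ contains $\D c_1$, so it is
not commutative.

\begin{lemma}\label{linear}
This algebra $E$ satisfies \eqref{star} for every $f=x-\lambda$.
\end{lemma}

\begin{proof}
Filter the right $\D$-module $M=P/fP$ by order. Each quotient
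$M_k/M_{k-1}=\sigma_k(P)/f\sigma_k(P)$ has dimension $1$, and equals
$J/fJ$ for $k\gg0$. For such $k$, a monic operator of order $l$ in $\D$
takes an element of degree exactly $k$ to one of degree exactly $k+l$.
Since $M\simeq f^{-1}P/P$, a nonzero submodule of $M$ is
infinite-dimensional by (ii). It therefore has elements of all large
degrees, and so has finite codimension.

Let $h\in E$ and $s:=[h,x]\in f\,\C[x]$. Then $hf\in fE$, so left
multiplication by $h$ is an endomorphism of $M$. Since
$h\in s\p_x+\C(x)$ and $sJ\subseteq fJ$, it preserves the
finite-dimensional space $M_k$ for $k\gg0$, and hence has an eigenvalue
$\mu$. The kernel of $h-\mu$ on $M$ has finite codimension, so the image
is a finite-dimensional submodule, and must be zero. Thus
$(h-\mu)P\subseteq fP$, that is, $h\in\mu+fE$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
By Lemmas~\ref{weyl} and \ref{linear}, $E=\C[x,y]$ with
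$y\in\p_x+\C(x)$. Subtracting a polynomial from $y$, we may suppose that
$y-\p_x$ vanishes at infinity. The left $E$-module $P$ is finitely
generated, because $\gr P$ is a submodule of the finite
$\C[x,\xi]$-module $J[\xi]$. So $\D'=\D(V)$ with $V$ primary decomposable
by Proposition~\ref{back}, and $\D'$ is simple by (c).

The infinite-dimensional algebra $\D$ cannot act faithfully on $\D'/\D$
from either side. So there are nonzero $a_1,a_2\in\D$ with
$\D'a_1\subseteq\D$ and $a_2\D'\subseteq\D$. Then
$\D'=\D'a_1a_2\D'\subseteq\D$, and $\D=\D(V)$. (This is an easy case of
the lemma of Levasseur and Stafford \cite{LS} used at the same point in
\cite{BW}.) Finally, $V=gW$ for a polynomial $g$ and some $W\in\Gr$.
Replacing $y$ by $gyg^{-1}=y-g'/g$ turns $\D(V)$ into $\D(W)$.
\end{proof}

\begin{remark}
Theorem 7.1 of \cite{BW} is stated for a normalized choice of $\p_x$, and
names $W$ by means of its Baker function. The translation, in the
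notation of that paper, is as follows. Since $r=y-\p_x$ vanishes at
infinity, $y$ and $\p_x$ define the same dual subalgebra $\check B$.
Written in terms of $y$, it is the dual subalgebra $\mathcal A_{b(W)}$ of
$\D(W)$, whose elements have their first two coefficients constant
(\cite{BW}, Sections 6.2 and 6.5). The normalization of $\p_x$ requires
the same in terms of $\p_x$. This forces $r$ to be constant, hence zero,
and $W$ is then the point named there. The descriptions of the space of
all mad subalgebras follow from the equality $\D=\D(W)$ as in Sections 9
and 10 of \cite{BW}; we have nothing to add to that deduction.
\end{remark}

\end{document}
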